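\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}{\mathbf{Cat}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{When is the functor category $A^I$ $\lambda$-accessible?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any two regular cardinals $\kappa$ and $\lambda$, we characterize the small categories $I$ such that $A^I$ is $\lambda$-accessible whenever $A$ is $\kappa$-accessible. For $\lambda=\kappa$, this removes the condition on presentable objects from a theorem of Henry. The answer is then that $I$ is a $\kappa$-directed union of coreflective subcategories which are well-founded and essentially $\kappa$-small. We also characterize the $\kappa$-accessible categories $A$ such that $A^I$ is $\kappa$-accessible for every small $I$. They are those with cocomplete slices, and for every other $A$ the accessibility rank of $A^I$ is unbounded. All the results hold both for ordinary categories and for $\infty$-categories.
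\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{2020 Mathematics Subject Classification.} 18A25, 18C35, 18N60}
\renewcommand{\thefootnote}{\arabic{footnote}}

\tableofcontents

\section{Introduction}

Throughout, $\kappa$ and $\lambda$ are infinite regular cardinals, and $A_\kappa$ is the full subcategory of $\kappa$-presentable objects of a category $A$. For small categories $C$ and $I$ there is a comparison functor
\[ E^I_{C,\kappa}:\Ind_\kappa(C^I)\to\Ind_\kappa(C)^I. \]
Correcting a statement of Makkai, Henry \cite[Theorem 1.3]{Henry} proved that it is an equivalence for every $C$ exactly when $I$ is essentially $\kappa$-small and \emph{well-founded}. The latter means that each $\Hom(x,x)$ is a point and that there is no infinite sequence $\cdots\to x_2\to x_1\to x_0$ of non-invertible arrows. Equivalently, these are the $I$ for which two things hold for every $\kappa$-accessible $A$: the category $A^I$ is $\kappa$-accessible, and $(A^I)_\kappa=(A_\kappa)^I$.

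This leaves open when $A^I$ is $\kappa$-accessible at all, since the counterexamples in \cite{Henry} only refute the conjunction of the two properties. We answer that question, and more generally we find, for each $I$, all the $\lambda$ for which $A^I$ is guaranteed to be $\lambda$-accessible.

The paper has two readings: ``category'' means either ordinary category everywhere, or $\infty$-category everywhere. Accordingly $\Scal$ is the category of sets or of spaces. In the second reading, ``is a point'' means ``is contractible'', equalities of arrows are homotopies, and a $\kappa$-small category is one presented by a simplicial set with fewer than $\kappa$ non-degenerate simplices. We use the following terms.

\begin{itemize}
\item A category is \emph{$\kappa$-bounded} if it has fewer than $\kappa$ isomorphism classes of objects and each $\Hom(x,y)$ is $\kappa$-presentable in $\Scal$. This is the same as essentially $\kappa$-small, except for $\infty$-categories when $\kappa=\omega$. In that case it means finitely many objects and finitely dominated mapping spaces.
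\item A functor $J\to I$ is \emph{$\kappa$-right exact} if the comma category $J/i$ is $\kappa$-filtered for each $i\in I$.
\item We write $\kappa\triangleleft\lambda$ if $\kappa<\lambda$ and, for each set $M$ with $|M|<\lambda$, the poset of $\kappa$-small subsets of $M$ has a cofinal subset of cardinality $<\lambda$ \cite[2.11, 2.12]{AR}. For instance $\kappa\triangleleft\kappa^+$, and $\omega\triangleleft\lambda$ for all uncountable $\lambda$.
\end{itemize}

\begin{theorem}\label{thm:I}
For a non-empty small category $I$, conditions {\rm(I1)} and {\rm(I2)} are equivalent.
\begin{enumerate}
\item[\rm(I1)] $A^I$ is $\lambda$-accessible for every $\kappa$-accessible category $A$.
\item[\rm(I2)] One of the following holds.
\begin{enumerate}
\item[\rm(a)] $\lambda=\kappa$, and every set of fewer than $\kappa$ objects of $I$ lies in a coreflective full subcategory $J\subset I$ which is $\kappa$-bounded and well-founded.
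\item[\rm(b)] $\kappa\triangleleft\lambda$, and every functor from a $\lambda$-small category to $I$ factors through a $\kappa$-right exact functor $J\to I$ with $J$ $\lambda$-small.
\end{enumerate}
\end{enumerate}
When they hold, the $\lambda$-presentable objects of $A^I$ are the retracts of the left Kan extensions of functors $J\to A_\lambda$, for $J\to I$ as in {\rm(a)} or {\rm(b)} respectively. For ordinary categories, $J$ in {\rm(b)} can be taken to be a (not necessarily full) subcategory of $I$.
\end{theorem}

\begin{cor}\label{cor:main}
Let $I$ be a small category.
\begin{enumerate}
\item[\rm(1)] If $I$ is $\kappa$-bounded and not well-founded, there is a $\kappa$-accessible category $A$ such that $A^I$ is not $\kappa$-accessible.
\item[\rm(2)] $E^I_{C,\kappa}$ is an equivalence for all small $C$ if and only if $I$ is $\kappa$-bounded and well-founded.
\item[\rm(3)] In the $2$-category of $\kappa$-accessible categories and functors preserving $\kappa$-filtered colimits, $\Ind_\kappa(I)$ is exponentiable if and only if $I$ satisfies the condition in {\rm(a)}.
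\end{enumerate}
\end{cor}

For ordinary categories, (2) is Henry's theorem. For $\infty$-categories, it gives the exact range of validity of \cite[5.3.5.15]{HTT}, which treats finite posets. Positselski's theorem \cite[Theorem 6.1]{Pos} implies that (I1) holds when $I$ is $\lambda$-small and $\kappa\triangleleft\lambda$. In particular $A^I$ is $\kappa^+$-accessible when $I$ is $\kappa$-small. By (1), this bound is optimal for every such $I$ in the ordinary reading, apart from the well-founded ones.

Here are three families of ordinary examples.
\begin{itemize}
\item The posets $\omega$ and $[0,1]\subset\mathbb R$ satisfy (a) for $\kappa=\omega$, since their finite subsets containing $0$ are coreflective. So (a) forces neither smallness nor well-foundedness of $I$.
\item A non-trivial group $G$ satisfies (I1) if and only if $\kappa\triangleleft\lambda$ and $|G|<\lambda$. Indeed, a submonoid whose comma category is connected generates $G$.
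\item Let $I$ have finite colimits and let $\kappa=\omega$. Then (b) holds for all uncountable $\lambda$, however large $I$ is: close a subcategory under chosen colimit cocones of finite diagrams. On the other hand, (a) holds if and only if $I$ is a preorder. Indeed (a) makes the symmetry of $x\amalg x$ trivial, and in a preorder the finite subsets closed under finite joins are coreflective.
\end{itemize}

Our second theorem fixes $A$ and lets $I$ vary. The classical sufficient condition is that $A$ be locally $\kappa$-presentable (see \cite[Theorem 1.4]{Henry}). The exact condition is the following.

\begin{theorem}\label{thm:P}
For a $\kappa$-accessible category $A$, these conditions are equivalent.
\begin{enumerate}
\item[\rm(P1)] $A^I$ is $\kappa$-accessible for every small category $I$.
\item[\rm(P2)] There is a $\lambda$ such that $A^I$ is $\lambda$-accessible for every well-founded poset $I$.
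\item[\rm(P3)] The slice $A/a$ is cocomplete for every $a\in A$.
\end{enumerate}
When they hold, $(A^I)_\kappa=(A_\kappa)^I$ for every $I$ that is $\kappa$-small and $\kappa$-bounded.
\end{theorem}

For any cardinal there is a $\lambda$ with $\mu\triangleleft\lambda$ for all regular $\mu$ below that cardinal \cite[2.13]{AR}. So when (P3) fails, the accessibility ranks of the categories $A^I$ are unbounded. The last assertion of the theorem extends the sufficiency part of \cite[Theorem 1.2]{Henry}, including for $\kappa=\omega$, where the results of \cite{Pos} do not apply. Each of our two theorems quantifies over one of $A$ and $I$; we do not give a criterion for an individual pair $(A,I)$.

Both answers have ancestors in domain theory. For a poset $I$ and $\kappa=\omega$, condition (a) says that $\Ind(I)$ is a bifinite domain, a notion due to Plotkin \cite{Plotkin}. For a poset $A$, condition (P3) is the one defining L-domains. Smyth \cite{Smyth} and Jung \cite{Jung} showed that these two classes govern the algebraicity of function spaces of domains. The iteration at the end of Section~\ref{sec:equal} adapts the passage from a deflation to an idempotent one, which is familiar in that subject.

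Ordinary accessible categories satisfying (P3) are those with wide pullbacks, the locally polypresentable categories of Lamarche \cite{Lamarche}. Cartesian closedness for functors preserving wide pullbacks was studied by Lamarche, Taylor, and Hu and Tholen \cite{HT}. Ad\'amek \cite{Adamek} obtained a cartesian closed class of finitely accessible categories generalizing Scott domains. The implication (P3)$\Rightarrow$(P1) is close in spirit to these works, and the main point of Theorem~\ref{thm:P} is its converse.

Finally, Construction~\ref{cstr} refines Henry's idea of testing against a well-founded category $I^{(\kappa)}$ lying over $I$. The two basic positive results, Propositions~\ref{prop:wf} and~\ref{prop:chain}, are attributed where they are stated. We give short proofs of them that cover both readings.

\section{Proof of Theorem \ref{thm:I}.}

For $C$ small, write $\Pcal(C)=\Scal^{C^\op}$ and regard $C$ as a full subcategory of it. The category $\Ind_\kappa(C)\subset\Pcal(C)$ consists of the \emph{$\kappa$-flat} presheaves, that is, those $P$ whose category of elements $C/P$ is $\kappa$-filtered. We use the following standard facts from \cite[Chapters 1 and 2]{AR} and \cite[\S\S5.3--5.5]{HTT}.

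\begin{enumerate}
\item[(F1)] Let $B$ be locally small with $\kappa$-filtered colimits, and let $D\subset B_\kappa$ be small and full. Then $\Ind_\kappa(D)\to B$ is fully faithful, and its image is the closure of $D$ under $\kappa$-filtered colimits. If this closure is $B$, then $B$ is $\kappa$-accessible and $B_\kappa$ consists of the retracts of objects of $D$.
\item[(F2)] $\Pcal(C)$ is locally $\kappa$-presentable, and $\Pcal(C)_\kappa$ is the closure of $C$ under $\kappa$-small colimits and retracts.
\item[(F3)] If a full subcategory of a $\kappa$-filtered category receives an arrow from every object, it is $\kappa$-filtered and cofinal.
\item[(F4)] If $B$ has $\kappa$-filtered colimits and $J$ is $\kappa$-small, every functor $J\to B_\kappa$ is $\kappa$-presentable in $B^J$.
\item[(F5)] The category $\cat$ of small categories is locally finitely presentable. The $\kappa$-small categories are $\kappa$-presentable in it, and for $\kappa>\omega$ the converse holds.
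\end{enumerate}

The next criterion is also well known; compare \cite[Proposition 1.2]{Pos}.

\begin{lemma}\label{lem:factor}
Let $B$ be $\kappa$-accessible and let $D\subset B_\kappa$ be full. An object $X$ lies in $\Ind_\kappa(D)\subset B$ if and only if every arrow $K\to X$ with $K\in B_\kappa$ factors through an object of $D$.

In particular, a $\kappa$-filtered colimit $P=\colim P_\alpha$ of presheaves is $\kappa$-flat as soon as each $P_\alpha\to P$ factors through a $\kappa$-flat presheaf.
\end{lemma}

\begin{proof}
Necessity is the definition of presentability. For sufficiency, apply (F3) to $D/X\subset B_\kappa/X$. The last statement follows from the case $B=\Pcal(C)$, $D=C$.
\end{proof}

Evaluation at $j$ from $\Pcal(C)^J$ to $\Pcal(C)$ has a left adjoint $L_j$, given by $L_j(P)(k)=\Hom(j,k)\times P$. The objects $L_j(c)$, for $c\in C$, are the representables of $\Pcal(C)^J=\Pcal(C\times J^\op)$.

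\begin{lemma}\label{lem:support}
Let $F$ be $\kappa$-presentable in $\Pcal(C)^J$.
\begin{enumerate}
\item[\rm(1)] There is a set $N$ of fewer than $\kappa$ objects of $C$ such that, whenever $F(j)(c)$ is non-empty, $c$ has an arrow to an object of $N$.
\item[\rm(2)] If $J$ is $\kappa$-bounded, each $F(j)$ is $\kappa$-presentable.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties hold for the $L_j(c)$ and are stable under $\kappa$-small colimits and retracts. Apply (F2).
\end{proof}

\subsection{Proof of (I2) $\Rightarrow$ (I1)}\label{sec:suff}

For ordinary categories, the following is the sufficiency part of \cite[Theorem 1.3]{Henry}.

\begin{prop}\label{prop:wf}
If $J$ is $\kappa$-bounded and well-founded, then $E^J_{C,\kappa}$ is an equivalence for all small $C$.
\end{prop}

\begin{proof}
The isomorphism classes of $J$ form a well-founded poset. So we can list representatives $(j_\alpha)_{\alpha<\theta}$, with $\theta<\kappa$, such that $\Hom(j_\beta,j_\alpha)$ is empty for $\alpha<\beta$.

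Start from an arrow $K_0\to X$ of $\Pcal(C)^J$ with $K_0$ $\kappa$-presentable. We build a chain $(K_\alpha)_{\alpha\leq\theta}$ of $\kappa$-presentable objects over $X$, taking colimits at limit ordinals. Given $K_\alpha$, choose a factorization
\[ K_\alpha(j_\alpha)\to Q_\alpha\to X(j_\alpha) \]
with $Q_\alpha$ $\kappa$-presentable, and let $K_{\alpha+1}$ be the pushout of
\[ K_\alpha\leftarrow L_{j_\alpha}(K_\alpha(j_\alpha))\to L_{j_\alpha}(Q_\alpha). \]
By Lemma~\ref{lem:support}(2), $K_\alpha(j_\alpha)$ is $\kappa$-presentable, and hence so is $K_{\alpha+1}$. Since $\Hom(j_\alpha,j_\alpha)$ is a point, this step replaces the value at $j_\alpha$ by $Q_\alpha$. It does not change the values at earlier objects. Thus $K_\theta(j_\alpha)=Q_\alpha$ for all $\alpha$.

We use this twice. If $X\in C^J$, take $K_0=\emptyset$ and $Q_\alpha=X(j_\alpha)$. Then $K_\theta\simeq X$, so the objects of $C^J$ are $\kappa$-presentable in $\Pcal(C)^J$. If $X\in\Ind_\kappa(C)^J$, we can take every $Q_\alpha$ representable. Then $K_0\to X$ factors through $K_\theta\in C^J$. Lemma~\ref{lem:factor} and (F1) give the result.
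\end{proof}

The next statement is a case of \cite[Theorem 6.1]{Pos}, where the method is traced to Ulmer. For $\infty$-categories see also \cite[Tag 06JJ]{Kerodon}.

\begin{prop}\label{prop:chain}
Let $\kappa<\lambda$, let $A$ be $\lambda$-accessible with $\kappa$-filtered colimits, and let $J$ be $\lambda$-small. Then $A^J\simeq\Ind_\lambda((A_\lambda)^J)$.
\end{prop}

\begin{proof}
Put $C=A_\lambda$. By (F4) and Lemma~\ref{lem:factor}, we must factor through $C^J$ any arrow $K_0\to X$ with $X\in A^J$ and $K_0$ $\lambda$-presentable in $\Pcal(C)^J$.

Build a continuous chain $(K_\alpha)_{\alpha\leq\kappa}$ of $\lambda$-presentable objects over $X$ as follows. For each $j$, factor $K_\alpha(j)\to X(j)$ through a representable $Q_j$. Then let $K_{\alpha+1}$ be the pushout of $K_\alpha\leftarrow\coprod_jL_j(K_\alpha(j))\to\coprod_jL_j(Q_j)$. The arrow $K_\alpha(j)\to K_{\alpha+1}(j)$ factors through $Q_j$. So each $K_\kappa(j)$ is $\kappa$-flat by Lemma~\ref{lem:factor}, and it is $\lambda$-presentable by Lemma~\ref{lem:support}(2).

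The inclusion $A\subset\Ind_\kappa(C)$ has a left adjoint, which sends $P$ to the colimit of $C/P\to A$. It sends presheaves that are $\lambda$-presentable into $C$, because $A\to\Pcal(C)$ preserves $\lambda$-filtered colimits. Applying it objectwise to $K_\kappa$ gives the required factorization.
\end{proof}

\begin{lemma}\label{lem:kan}
Let $\kappa\leq\lambda$ and let $A$ have $\kappa$-filtered colimits. Suppose that $I=\colim_tJ_t$ is a $\lambda$-filtered colimit in $\cat$, that each $u_t:J_t\to I$ is $\kappa$-right exact, and that each $A^{J_t}$ is $\lambda$-accessible. Then $A^I$ is $\lambda$-accessible. Its $\lambda$-presentable objects are the retracts of the left Kan extensions $u_{t!}Y$ with $Y\in(A^{J_t})_\lambda$.
\end{lemma}

\begin{proof}
The functor $u_{t!}$ exists, as it is computed by $\kappa$-filtered colimits. It preserves $\lambda$-presentable objects, because its right adjoint $u_t^*$ preserves $\lambda$-filtered colimits. For $X,Z\in A^I$ we have
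\[ \Hom(X,Z)\simeq\lim_t\Hom(u_t^*X,u_t^*Z)\simeq\lim_t\Hom(u_{t!}u_t^*X,Z), \]
and hence
\begin{equation}\label{eq:kan}
X\simeq\colim_t u_{t!}u_t^*X .
\end{equation}
Each term is a $\lambda$-filtered colimit of objects $u_{t!}Y$ as in the statement, so (F1) applies.
\end{proof}

Now let $A$ be $\kappa$-accessible. In case (a), the replete, coreflective, $\kappa$-bounded, well-founded full subcategories of $I$ form a $\kappa$-directed family with union $I$. Their inclusions are $\kappa$-right exact, since each $J/i$ has a terminal object. We conclude by Proposition~\ref{prop:wf} and Lemma~\ref{lem:kan}.

In case (b), $A$ is $\lambda$-accessible. This is \cite[2.11]{AR}, and the argument works in both readings: in a $\kappa$-directed poset, the $\lambda$-small $\kappa$-directed subsets are cofinal among the $\lambda$-small subsets, so every object of $A$ is a $\lambda$-directed colimit of $\lambda$-small $\kappa$-directed colimits of objects of $A_\kappa$. By (F5), and (F3) applied to $\cat_\lambda/I$, the category $I$ is the $\lambda$-filtered colimit of the $\kappa$-right exact functors $J\to I$ with $J$ $\lambda$-small. We conclude by Proposition~\ref{prop:chain} and Lemma~\ref{lem:kan}.

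In both cases we also obtain the stated description of $(A^I)_\lambda$.

\subsection{Proof of (I1) $\Rightarrow$ (I2): the cardinals}

From here to the end of Section~\ref{sec:greater}, $I$ is non-empty and satisfies (I1).

First, $\lambda\geq\kappa$. Otherwise every $\kappa$-filtered diagram in the ordinal $A=\lambda$ takes a greatest value, so $A$ is $\kappa$-accessible. But the $\lambda$-chain of constant functors has no upper bound in $A^I$.

Condition (I1) says nothing about what the $\lambda$-presentable objects of $A^I$ are. The next lemma recovers enough information about them by enlarging $A$.

\begin{lemma}\label{lem:cylinder}
Let $C$ be small. Every $X:I\to\Ind_\kappa(C)$ is a $\lambda$-filtered colimit of functors $F:I\to\Ind_\kappa(C)$ that are $\lambda$-presentable as objects of $\Pcal(C)^I$.
\end{lemma}

\begin{proof}
Let $A\subset\Pcal(C)\times\{0<1\}$ be the full subcategory of the $(P,0)$ with $P$ $\kappa$-flat and the $(P,1)$ with $P$ arbitrary. It is closed under $\kappa$-filtered colimits. It is generated under them by the $\kappa$-presentable objects $(c,0)$ and $(Q,1)$, for $c\in C$ and $Q\in\Pcal(C)_\kappa$. So $A$ is $\kappa$-accessible.

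By (I1), $(X,0)$ is a $\lambda$-filtered colimit of $\lambda$-presentable objects of $A^I$. As these map to $(X,0)$, they have the form $(F,0)$ with $F:I\to\Ind_\kappa(C)$. For every $Y\in\Pcal(C)^I$ we have
\[ \Hom(F,Y)\simeq\Hom_{A^I}((F,0),(Y,1)), \]
and $Y\mapsto(Y,1)$ preserves $\lambda$-filtered colimits. So $F$ is $\lambda$-presentable in $\Pcal(C)^I$.
\end{proof}

\begin{lemma}
If $\lambda>\kappa$, then $\kappa\triangleleft\lambda$.
\end{lemma}

\begin{proof}
Let $|M|<\lambda$ and let $C$ be the poset of $\kappa$-small subsets of $M$. The terminal presheaf on $C$ is $\kappa$-flat. Apply Lemma~\ref{lem:cylinder} to the constant functor with this value, and fix $i\in I$. As the colimit is $\lambda$-filtered, one of its terms $F$ has $F(i)(\{m\})\neq\emptyset$ for all $m\in M$. Since $F(i)$ is $\kappa$-flat, $F(i)(c)\neq\emptyset$ for all $c\in C$. Lemma~\ref{lem:support}(1), applied with $\lambda$, gives a cofinal subset of $C$ of cardinality $<\lambda$.
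\end{proof}

\subsection{Proof of (I1) $\Rightarrow$ (I2): the case $\lambda=\kappa$}\label{sec:equal}

We will apply Lemma~\ref{lem:cylinder} to a category over $I$ obtained by freely adding cocones.

\begin{construction}\label{cstr}
We define an increasing chain of small categories $C_\alpha$, for $\alpha\leq\kappa$, with compatible functors $\pi_\alpha:C_\alpha\to I$. Let $C_0$ be empty, and take unions at limit ordinals.

Given $C_\alpha$, choose for each $i\in I$ representatives of the isomorphism classes of arrows $\varphi:P\to\Hom(\pi_\alpha-,i)$ with $P\in\Pcal(C_\alpha)_\kappa$. Form $C_{\alpha+1}$ by adjoining one object $v$ for each such triple $(i,P,\varphi)$. The presheaf $\Hom(-,v)$ restricts to $P$ on $C_\alpha$, $\Hom(v,v)$ is a point, and $v$ has no arrow to any other object. The functor $\pi_{\alpha+1}$ sends $v$ to $i$ and acts by $\varphi$ on arrows from $C_\alpha$ to $v$. Write $\pi:C\to I$ for $\pi_\kappa$.

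For $\infty$-categories, this can be done literally with categories enriched in Kan complexes. By \cite[4.2.4.4]{HTT}, we may represent $P$ by a projectively fibrant and cofibrant simplicial presheaf, and $\varphi$ by a strict map.
\end{construction}

\begin{lemma}\label{lem:C}
The functor $\pi$ is surjective on objects, and $X(i)=\Hom(\pi-,i)$ is $\kappa$-flat for each $i\in I$. If $N$ is a set of fewer than $\kappa$ objects of $C$, the objects having an arrow to a member of $N$ span a $\kappa$-bounded well-founded full subcategory.
\end{lemma}

\begin{proof}
Surjectivity already holds on $C_1$. Endomorphisms in $C$ are trivial, and an arrow between distinct objects goes from an earlier stage to a strictly later one. So $C$ is well-founded and each $C_\alpha$ is a sieve.

Call a presheaf \emph{small-valued} if all its values are $\kappa$-presentable and fewer than $\kappa$ of them are non-empty. This property is stable under $\kappa$-small colimits and retracts. So if the representables on $C_\alpha$ are small-valued, then so are all objects of $\Pcal(C_\alpha)_\kappa$, and hence so are the representables on $C_{\alpha+1}$. By induction the representables on $C$, and therefore all objects of $\Pcal(C)_\kappa$, are small-valued. This proves the last assertion.

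For flatness, take $Q\to X(i)$ with $Q\in\Pcal(C)_\kappa$. Then $Q$ is empty outside some $C_\alpha$ with $\alpha<\kappa$, so it is the left Kan extension of its restriction $P$ to $C_\alpha$. This Kan extension functor is fully faithful and preserves colimits, so $P$ is $\kappa$-presentable. The restricted arrow $P\to\Hom(\pi_\alpha-,i)$ therefore gives an object $v$ of $C_{\alpha+1}$, and $Q\to X(i)$ factors through $v$. Apply Lemma~\ref{lem:factor}.
\end{proof}

\begin{lemma}\label{lem:G}
Let $\Sigma$ be a set of fewer than $\kappa$ objects of $I$. There are a $\kappa$-bounded well-founded full subcategory $D\subset C$, a functor $G:I\to D$, and a natural transformation $\varepsilon:\pi G\to\id_I$ such that $\varepsilon_x$ has a section for each $x\in\Sigma$.
\end{lemma}

\begin{proof}
For each $x\in\Sigma$ choose $c_x\in C$ over $x$. Apply Lemma~\ref{lem:cylinder} to the functor $X$ of Lemma~\ref{lem:C}. We obtain $F\to X$, with $F$ objectwise $\kappa$-flat and $\kappa$-presentable in $\Pcal(C)^I$, such that all the elements $\id_x\in X(x)(c_x)$ lift to $F$. By Lemmas~\ref{lem:support}(1) and~\ref{lem:C}, all the $F(i)$ are empty outside one $\kappa$-bounded well-founded full subcategory $D$.

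We claim that each $F(i)$ is represented by an object of $D$. Its category of elements $H$ is $\kappa$-filtered and has a conservative projection to $D$. Choose an object of $H$ over each object in the image of this projection. There are fewer than $\kappa$ of them, so they all map to some $e\in H$. For any arrow $e\to e'$, the images of $e$ and $e'$ in $D$ have arrows in both directions. So the arrow is invertible in $D$, and hence in $H$. Thus $e/H$ is equivalent to a point. As $H$ is filtered, $e/H\to H$ is cofinal. Therefore $F(i)$, which is the colimit of $H\to\Pcal(C)$, is represented by the image of $e$.

So $F$ is a functor $G:I\to D$. By the Yoneda lemma, $F\to X$ is a natural transformation $\varepsilon:\pi G\to\id_I$. A lift of $\id_x$ is an arrow $\sigma:c_x\to Gx$ with $\varepsilon_x\circ\pi(\sigma)=\id_x$.
\end{proof}

Keep this notation and put $R=\pi G$. Let $x\in\Sigma$, let $s$ be a section of $\varepsilon_x$, and let $y\in I$. By naturality of $\varepsilon$, the composite
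\[ \Hom_I(x,y)\xrightarrow{\ G\ }\Hom_D(Gx,Gy)\xrightarrow{\ g\mapsto\varepsilon_y\pi(g)s\ }\Hom_I(x,y) \]
is the identity. As $\Sigma$ was arbitrary, every $\Hom_I(x,y)$ is $\kappa$-presentable and every $\Hom_I(x,x)$ is a point. Consequently:
\begin{equation}\label{eq:rigid}
\text{an arrow $x\to y$ of $I$ is invertible whenever there is an arrow $y\to x$.}
\end{equation}

Let $J\subset I$ be the full subcategory of the $x$ such that $\varepsilon_x$ is invertible. It contains $\Sigma$ by \eqref{eq:rigid}. It is $\kappa$-bounded, since each of its objects is isomorphic to an object of $\pi(D)$. It is well-founded, since $G|_J$ is conservative and $D$ is well-founded. If $\kappa>\omega$, any sequence of objects can be put into $\Sigma$, so in that case $I$ itself is well-founded. The next lemma completes the proof of (a).

\begin{lemma}
$J$ is coreflective in $I$.
\end{lemma}

\begin{proof}
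Fix $x\in I$ and consider the sequence
\[ \cdots\to R^2x\xrightarrow{\varepsilon_{Rx}}Rx\xrightarrow{\varepsilon_x}x. \]
One of its arrows is invertible. For $\kappa>\omega$ this holds because $I$ is well-founded. For $\kappa=\omega$, the functor $R$ takes finitely many values up to isomorphism, so two terms are isomorphic and \eqref{eq:rigid} applies. Hence $z=R^nx$ lies in $J$ for some $n$.

Let $\eta:R^n\to\id_I$ be the composite of the transformations $\varepsilon R^k$ for $k<n$. It is invertible on $J$. We show that $p=\eta_x:z\to x$ is a coreflection. Fix $a\in J$, and for $w\in I$ define
\[ \tau_w:\Hom(a,w)\to\Hom(a,R^nw),\qquad f\mapsto R^n(f)\circ\eta_a^{-1}. \]
Naturality gives $(\eta_w)_*\tau_w=\id$. In particular $p_*\tau_x=\id$, and $\tau_z$ is invertible. Functoriality gives
\[ \tau_x\,p_*=(R^np)_*\,\tau_z. \]
The arrow $R^np:R^nz\to z$ goes between isomorphic objects, so it is invertible by \eqref{eq:rigid}. Thus $p_*:\Hom(a,z)\to\Hom(a,x)$ has both a right and a left inverse.
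\end{proof}

\subsection{Proof of (I1) $\Rightarrow$ (I2): the case $\lambda>\kappa$}\label{sec:greater}

Let $(S_t)_{t\in T}$ be the family of $\lambda$-small subcategories of $I$, ordered by inclusion. For $\infty$-categories, take the $\lambda$-small simplicial subsets of the quasi-category $I$ that are quasi-categories. Since $\lambda$ is uncountable, $T$ is $\lambda$-directed and $I=\colim_tS_t$.

Let $C\to T$ be the cocartesian fibration classified by $t\mapsto S_t$, and let $\pi:C\to I$ be the canonical functor. Thus an object of $C$ is a pair $(t,x)$ with $x\in S_t$, and for $t\leq t'$ an arrow $(t,x)\to(t',x')$ is an arrow $x\to x'$ of $S_{t'}$. For $U\subset T$, let $C_U\subset C$ be the full subcategory over $U$. If $U$ is directed, put $S_U=\bigcup_{t\in U}S_t$.

\begin{lemma}\label{lem:groth}
Let $U\subset T$ be $\kappa$-directed and let $i\in I$. Then $C_U/i$ is $\kappa$-filtered if and only if $S_U/i$ is.
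\end{lemma}

\begin{proof}
The two categories are respectively the Grothendieck construction and the colimit of the diagram $(S_t/i)_{t\in U}$. We use that a $\kappa$-small shape $K$ and its cocone $K^\triangleright$ are $\kappa$-presentable in $\cat$.

Suppose $C_U/i$ is $\kappa$-filtered. A diagram $K\to S_U/i$ lifts to some fibre $S_t/i$. The lift has a cocone in $C_U/i$, and its image is a cocone in $S_U/i$.

Conversely, suppose $S_U/i$ is $\kappa$-filtered, and take $d:K\to C_U/i$. The image of $d$ in $U$ has an upper bound $t$. Cocartesian transport gives a natural transformation $d\to d'$ with $d'$ in $S_t/i$. The diagram $d'$ has a cocone in $S_U/i$, hence in $S_{t'}/i$ for some $t'\geq t$ in $U$. This gives a cocone on $d$.
\end{proof}

Put $X(i)=\Hom(\pi-,i)$. The category $I/i$ has a terminal object, so the lemma with $U=T$ shows that $X(i)$ is $\kappa$-flat. For $U\subset T$, let $X_U(i)\in\Pcal(C)$ be the left Kan extension of the restriction of $X(i)$ to $C_U$. Then, for $Y\in\Pcal(C)^I$,
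\[ \Hom(X_U,Y)\simeq\Hom(X|_{C_U},Y|_{C_U}). \]
We need three properties of these objects.

\begin{enumerate}
\item[(i)] $X_T=X$, and $U\mapsto X_U$ sends directed unions to colimits. This follows from the displayed formula, as in \eqref{eq:kan}.
\item[(ii)] If $|U|<\lambda$, then $X_U$ is $\lambda$-presentable in $\Pcal(C)^I$. Indeed, $C_U$ is $\lambda$-small, and $X|_{C_U}$, seen as a functor $C_U^\op\to\Scal^I$, has the representable values $\Hom(\pi c,-)$. Apply (F4) and the displayed formula.
\item[(iii)] If $X_U(i)$ is $\kappa$-flat, then $C_U/i$ is $\kappa$-filtered. Indeed, $C_U$ is full in $C$, so $C_U/i$ is a full subcategory of $C/X_U(i)$. Every object maps into it, because $X_U(i)$ is a colimit of objects of $C_U$. Apply (F3).
\end{enumerate}

A functor from a $\lambda$-small category to $I$ factors through some $S_{t_0}$. We construct an increasing chain $(U_\alpha)_{\alpha<\kappa}$ of $\lambda$-small subsets of $T$, starting from $U_0=\{t_0\}$ and taking unions at limit ordinals.

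Given $U_\alpha$, Lemma~\ref{lem:cylinder} and (ii) show that $X_{U_\alpha}\to X$ factors through some $F$ that is objectwise $\kappa$-flat and $\lambda$-presentable in $\Pcal(C)^I$. By (i), $F\to X$ factors through $X_V$ for some $\lambda$-small $V\supset U_\alpha$. The composite $X_{U_\alpha}\to F\to X_V$ and the transition map become equal in $X$. By (i) and (ii) we can enlarge $V$ so that they are equal in $X_V$. Let $U_{\alpha+1}$ consist of $V$ together with an upper bound of $U_\alpha$.

The union $U=\bigcup_{\alpha<\kappa}U_\alpha$ is $\kappa$-directed, and it is $\lambda$-small because $\kappa<\lambda$. We have $X_U=\colim_\alpha X_{U_\alpha}$, and each $X_{U_\alpha}(i)\to X_U(i)$ factors through a $\kappa$-flat presheaf. So $X_U(i)$ is $\kappa$-flat for every $i\in I$, by Lemma~\ref{lem:factor}. By (iii) and Lemma~\ref{lem:groth}, the inclusion $S_U\to I$ is $\kappa$-right exact. As $S_U$ is $\lambda$-small and contains $S_{t_0}$, this proves (b), with $J$ a subcategory in the ordinary reading. The proof of Theorem~\ref{thm:I} is complete. \qed

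\subsection{Proof of Corollary \ref{cor:main}}

We may assume that $I$ is non-empty. For (1), if $I$ is $\kappa$-bounded and satisfies (a), apply (a) to a set of representatives of all its objects. This shows that $I$ is well-founded.

In (2), sufficiency is Proposition~\ref{prop:wf}. Conversely, suppose that every $E^I_{C,\kappa}$ is an equivalence. Then (I1) holds with $\lambda=\kappa$, and hence so does (a). Taking $C=I$ shows that the Yoneda embedding $h$ is $\kappa$-presentable in $\Ind_\kappa(I)^I$. By \eqref{eq:kan}, $h$ is the $\kappa$-directed colimit of the functors $h\circ r_J$, where $r_J$ is the coreflection onto a subcategory $J$ as in Section~\ref{sec:suff}. So for some $J$ every counit $r_Jx\to x$ has a section. By (a), endomorphisms in $I$ are trivial, so these counits are invertible and $J=I$.

For (3), the category of functors $\Ind_\kappa(I)\to A$ preserving $\kappa$-filtered colimits is $A^I$. If an exponential exists, mapping the terminal category into it identifies it with $A^I$, which is therefore $\kappa$-accessible. Conversely, if $A^I$ is $\kappa$-accessible it is an exponential, because a functor of two variables preserves $\kappa$-filtered colimits exactly when it does so in each variable. Now apply Theorem~\ref{thm:I}. \qed

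\section{Proof of Theorem \ref{thm:P}.}

Clearly (P1) implies (P2). For the other implications, note that if $A=\Ind_\kappa(C)$ and $a\in A$, the equivalence $\Pcal(C)/a\simeq\Pcal(C/a)$ preserves categories of elements. It therefore restricts to $A/a\simeq\Ind_\kappa(C/a)$.

\subsection{Proof of (P3) $\Rightarrow$ (P1)}

Write $A=\Ind_\kappa(C)$. Each slice of $A$ is accessible and cocomplete, hence locally presentable, hence complete. So $A$ has pullbacks, and the embedding $A\to\Pcal(C)$ preserves them.

\begin{lemma}
For $X\in A^I$, the inclusion $A^I/X\to\Pcal(C)^I/X$ has a left adjoint $\Lambda$, which is computed objectwise.
\end{lemma}

\begin{proof}
Given $P\to a$ with $P\in\Pcal(C)$ and $a\in A$, let $\Lambda P\to a$ be the colimit of $C/P\to A/a$. There is a canonical arrow $P\to\Lambda P$ over $a$, and it induces
\[ \Hom_{/a}(\Lambda P,w)\simeq\Hom_{/a}(P,w)\qquad\text{for all }w\in A/a. \]
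Take $w=a\times_{z'}z$ for arbitrary arrows $z\to z'\leftarrow a$ of $A$. Comparing fibres over $\Hom(a,z')$ shows that $(\Lambda P\to a)$ is a reflection of $(P\to a)$ into the arrow category of $A$. So the arrow category of $A$ is reflective in the category of arrows of $\Pcal(C)$ with target in $A$, and the unit is the identity on targets. Pass to $I$-indexed diagrams and fix the target $X$.
\end{proof}

\begin{lemma}\label{lem:Lambda}
If $K\to X$ is an arrow with $K$ $\kappa$-presentable in $\Pcal(C)^I$, then $Y=\Lambda K$ is $\kappa$-presentable in $A^I$.
\end{lemma}

\begin{proof}
Let $\eta:K\to Y$ be the unit. We claim that, for any arrow $Z\to Z'$ of $A^I$,
\begin{equation}\label{eq:orth}
\Hom(Y,Z)\simeq\Hom(Y,Z')\times_{\Hom(K,Z')}\Hom(K,Z).
\end{equation}
Fix $g:Y\to Z'$, and regard $W=Y\times_{Z'}Z$ as an object of $A^I/X$ through $Y$. The fibre of the left side over $g$ is the fibre of $\Hom_{/X}(Y,W)\to\Hom_{/X}(Y,Y)$ over the identity. The fibre of the right side is the fibre of $\Hom_{/X}(K,W)\to\Hom_{/X}(K,Y)$ over $\eta$. These agree by adjunction, which proves the claim.

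Now let $Z'=\colim_sZ_s$ be a $\kappa$-filtered colimit. Apply \eqref{eq:orth} to each $Z_s\to Z'$ and take the colimit. Since $\colim_s\Hom(K,Z_s)\simeq\Hom(K,Z')$, we get $\colim_s\Hom(Y,Z_s)\simeq\Hom(Y,Z')$.
\end{proof}

Write $X\in A^I$ as a $\kappa$-filtered colimit of $\kappa$-presentable objects $K_t$ of $\Pcal(C)^I$. Applying $\Lambda$ gives $X\simeq\colim_t\Lambda K_t$ in $A^I/X$, and hence in $A^I$. The category $A^I$ is accessible for some cardinal, by \cite[2.39]{AR} or \cite[5.4.4.3]{HTT}, so $(A^I)_\kappa$ is essentially small. This proves (P1).

If $I$ is $\kappa$-bounded, each $K_t(i)$ is $\kappa$-presentable by Lemma~\ref{lem:support}(2). Then so is $(\Lambda K_t)(i)$, by Lemma~\ref{lem:Lambda} for the terminal indexing category. A $\kappa$-presentable $X$ is a retract of some $\Lambda K_t$, so $(A^I)_\kappa\subset(A_\kappa)^I$. If $I$ is also $\kappa$-small, (F4) gives the reverse inclusion. This is the last assertion of the theorem.

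\subsection{Proof of (P2) $\Rightarrow$ (P3)}

\begin{lemma}\label{lem:power}
Let $B$ have $\lambda$-filtered colimits, let $M$ be a set of cardinality $\lambda^+$, and let $Y=(y_m)_{m\in M}$ be $\lambda$-presentable in $B^M$. Then for some $m$, the functor $\Hom(y_m,-)$ inverts all arrows of $B$. For this $m$, every arrow $y_m\to b$ is an initial object of $B/b$.
\end{lemma}

\begin{proof}
Suppose there is no such $m$. For each $m$, choose arrows $z_m\to z'_m$ and $g_m:y_m\to z'_m$ such that the fibre $\Phi_m$ of $\Hom(y_m,z_m)\to\Hom(y_m,z'_m)$ over $g_m$ is not a point. For a $\lambda$-small subset $N\subset M$, let $Z^N\in B^M$ have components $z'_m$ for $m\in N$ and $z_m$ otherwise. These objects form a $\lambda$-directed diagram with colimit $Z'=(z'_m)$. Taking fibres over $(g_m)$ in $\colim_N\Hom(Y,Z^N)\simeq\Hom(Y,Z')$, we find that
\[ \colim_N\prod_{m\notin N}\Phi_m \]
is a point.

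In particular there is a $\lambda$-small $N_0$ such that $\Phi_m$ is non-empty for $m\notin N_0$. Each of these $\Phi_m$ receives a map from some sphere $S^{n_m}$ that is not homotopic to a constant. (For sets, $n_m=0$ and this is a pair of distinct elements.) One value $n$ of $n_m$ occurs $\lambda^+$ times. Using these maps at the corresponding indices, and constant maps at the others, we get a map $S^n\to\prod_{m\notin N_0}\Phi_m$. It does not become homotopic to a constant in $\prod_{m\notin N}\Phi_m$ for any $\lambda$-small $N\supset N_0$. As $S^n$ is finitely presentable, this is a contradiction.

The last assertion holds because $\Hom_{/b}(y_m,z)$ is a fibre of $\Hom(y_m,z)\to\Hom(y_m,b)$.
\end{proof}

Assume (P2). Taking $I$ to be a point shows that $A$ is $\lambda$-accessible. Fix $a\in A$. Then $A/a\simeq\Ind_\lambda(A_\lambda/a)$ is cocomplete as soon as $A_\lambda/a$ has $\lambda$-small colimits, by \cite[1.46]{AR} or \cite[5.5.1.1]{HTT}. Such colimits are built from $\lambda$-small coproducts and pushouts, and $\lambda$-presentable objects are closed under the $\lambda$-small colimits that exist. So it is enough to prove the following: if $D$ is a span or a discrete set of cardinality $<\lambda$, then every diagram $d:D\to A_\lambda$ with a cocone to $a$ has a colimit in $A/a$.

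Let $I$ be the poset obtained from $D$ by adding a set $M$ of $\lambda^+$ pairwise incomparable elements, each above all of $D$. It is well-founded. Let $X\in A^I$ restrict to $d$ on $D$ and to the given cocone at each $m\in M$. By (P2), $X$ is a $\lambda$-filtered colimit of $\lambda$-presentable objects. By (F4), $d$ is $\lambda$-presentable in $A^D$. So for one of the terms $Y\to X$, the arrow $d'=Y|_D\to d$ has a section.

Let $B$ be the category of cocones under $d'$ in $A$. The fibre of the restriction functor $A^I\to A^D$ over $d'$ is $B^M$, so we can regard $Y$ as an object $(y_m)$ of $B^M$. The functor $B^M\to A^I$ preserves $\lambda$-filtered colimits, and $\Hom_{B^M}(Y,Z)$ is the fibre of
\[ \Hom_{A^I}(Y,Z)\to\Hom_{A^D}(d',d') \]
over the identity. Hence $Y$ is $\lambda$-presentable in $B^M$.

Let $b\in B$ be the cocone $d'\to d\to a$. The arrow $Y\to X$ gives an arrow $y_m\to b$ for every $m$. By Lemma~\ref{lem:power}, $B/b$ has an initial object, which means that $d'$ has a colimit in $A/a$. Finally, $d$ is a retract of $d'$ as a diagram in $A/a$, and idempotents split in the accessible category $A/a$. So $d$ has a colimit in $A/a$ as well. This proves (P3). \qed

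\end{document}
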